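\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\hU}{\hat U}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Local form of Dyson's singularity]{The local form of Dyson's singularity for a random walk in a critical random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be the integrated density of states of a nearest-neighbour random walk in a critical iid environment, or of the corresponding random hopping chain. Dyson's law $1/(E|\log E|^3)$ describes the derivative of $N$, whereas the known general theorems describe $N$ itself. We prove the law on every window $(E,aE]$ when the increments of the potential are non-arithmetic with finite variance. We also find its analogue, with an explicit constant, for potentials attracted to a stable law. If both ladder indices exceed $1/2$, no regularity of the tails is needed; below this threshold single large jumps can destroy the law. The same method gives the annealed probability that an excursion of Sinai's walk has length exactly $n$.
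\end{abstract}

\maketitle

\section{Introduction and main results}

Let $(p_k,q_k)$, $k\in\mathbb Z$, be iid pairs of positive random variables such that $\kappa_k:=p_k+q_k$ lies between two positive constants. The walk jumping from $k$ to $k+1$ at rate $p_k$ and to $k-1$ at rate $q_k$ has generator $-\LL$, where
\[
\LL f(k):=p_k\big(f(k)-f(k+1)\big)+q_k\big(f(k)-f(k-1)\big).
\]
Put $X_k:=\log(q_k/p_k)$, write $X$ for a generic copy, and define the potential by $S_0:=0$, $S_k-S_{k-1}:=X_k$. The operator $\LL$ is bounded and self-adjoint with respect to the weights
\begin{equation}\label{mass}
m_k:=e^{-S_k}/p_k=\big(e^{-S_{k-1}}+e^{-S_k}\big)/\kappa_k,
\end{equation}
and its quadratic form is $\mathcal E(f)=\sum_je^{-S_j}(f(j+1)-f(j))^2$. The \textit{density of states} $\nu$ is given by $\int f\,d\nu:=\EE[f(\LL)(0,0)]$, and $N(\lambda):=\nu[0,\lambda]$.

This setting contains two classical models. If $\kappa_k\equiv1$ and $S$ oscillates, then $I-\LL$ is the transition matrix of Sinai's walk $\{R_n,n\ge0\}$, $R_0=0$. The second model is the hopping chain
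\[
\mathcal H\psi(j):=t_j\psi(j+1)+t_{j-1}\psi(j-1)
\]
with iid $t_j>0$. On the even sites, $\mathcal H^2$ is unitarily equivalent to $\LL$ with $p_k=t_{2k}^2$ and $q_k=t_{2k-1}^2$. So the density of states $\mu$ of $\mathcal H$, which is symmetric, satisfies $\mu[-E,E]=N(E^2)$.

Dyson \cite{Dy} solved this chain for gamma distributed $t_j^2$ and discovered the singularity
\begin{equation}\label{dyson}
\frac{\mu(dE)}{dE}\sim\frac{v}{E|\log E|^3},\quad E\downarrow0,\qquad v:=\mathrm{Var}\log t_0 .
\end{equation}
Heuristic arguments \cite{TC,ER} predict that (\ref{dyson}) is universal. Its integrated version,
\begin{equation}\label{integr}
\mu(0,E]\sim\frac{v}{2\log^2E},
\end{equation}
was proved for a wide class of laws by Kotowski and Vir\'ag \cite{KV}. For compactly supported disorder, De Moor, Sadel and Schulz-Baldes \cite{DSS} bounded the error in (\ref{integr}) by $C|\log E|^{-3}$. That is just the order of the mass which (\ref{dyson}) assigns to a window $(E,aE]$, so this mass is left undetermined. The expansions \cite{GG,CGGH} for the critical random field Ising chain concern an integral transform of $\nu$ and can be much sharper, but they need a smoothness assumption on the law of $X$ and more than two moments. For Sinai's walk with bounded $X$, Devulder \cite{De} proved a local limit theorem in space and deduced that $\PP(R_{2n}=0)\sim\mathrm{Var}X/\log^2n$, which answered a question of Hu.

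Our aim is to establish (\ref{dyson}) on the windows $(E,aE]$ without any smoothness of the disorder, and to find what replaces it when $\mathrm{Var}X=\infty$. The basic assumption is the following.

\medskip
\textbf{Condition} $A$: for some norming constants, $S_n/c_n$ converges in law to $Y_1$, where $Y$ is a strictly stable process of index $\alpha\in(0,2]$ with $\rho:=\PP(Y_1>0)\in(0,1)$.
\medskip

The \textit{ladder indices} $\gamma:=\alpha\rho$ and $\hat\gamma:=\alpha(1-\rho)$ belong to $(0,1]$. The function
\[
\Psi(h):=\big|1-\EE e^{iX/h}\big|
\]
varies regularly at infinity with index $-\alpha$. If $\EE X=0$ and $0<\EE X^2<\infty$, then $\gamma=\hat\gamma=1$ and $\Psi(h)\sim\EE X^2/(2h^2)$. We begin with the integrated law.

\begin{theorem}\label{T1}
Under Condition $A$,
\begin{equation}\label{T1.1}
N(\lambda)\sim\frac{\Gamma(\alpha)^2}{\Gamma(\gamma)\Gamma(\hat\gamma)}\,\Psi(|\log\lambda|)\quad\text{as }\lambda\downarrow0 .
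\end{equation}
If $\kappa_k\equiv1$, then $\PP(R_{2n}=0)\sim2N(1/n)$.
\end{theorem}

The exponent $\alpha$ in (\ref{T1.1}) agrees with the physical prediction for heavy-tailed hopping \cite{KB}. For local statements we need one more assumption.

\medskip
\textbf{Condition} $B$: the law of $X$ is not concentrated on any set $b\mathbb Z$, and either $\gamma>1/2$ or
\begin{equation}\label{loc}
\PP(x<X\le x+1)=O\big(x^{-1}\PP(X>x)\big)\quad\text{as }x\to\infty .
\end{equation}

Since $\gamma,\hat\gamma\ge\alpha-1$, only non-arithmeticity is required when $\alpha>3/2$. The same is true when $\alpha>1$ and $\rho=1/2$. Here is the main result.

\begin{theorem}\label{T2}
Let Condition $A$ hold, and let both $X$ and $-X$ satisfy Condition $B$. Then, for every $a>1$,
\begin{equation}\label{T2.1}
N(a\lambda)-N(\lambda)\sim\alpha\log a\,\frac{N(\lambda)}{|\log\lambda|}\quad\text{as }\lambda\downarrow0 .
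\end{equation}
\end{theorem}

For the hopping chain $\mathrm{Var}X=8v$, and Theorems \ref{T1} and \ref{T2} give Dyson's law.

\begin{corollary}
If $\log t_0$ is bounded and non-lattice, then, for every $a>1$,
\[
\mu(E,aE]\sim\frac{v\log a}{|\log E|^3}\sim\int_E^{aE}\frac{v\,dx}{x|\log x|^3}\quad\text{as }E\downarrow0 .
\]
\end{corollary}

The number $1/2$ in Condition $B$ cannot be lowered.

\begin{theorem}\label{T3}
Let $\alpha$ and $\rho\in(0,1)$ be the parameters of a strictly stable law with $\alpha\rho<1/2$. There is a non-arithmetic $X$, satisfying Condition $A$ with these parameters, such that for $\kappa_k\equiv1$
\[
\limsup_{\lambda\downarrow0}\frac{N(2\lambda)-N(\lambda)}{N(\lambda)}\,|\log\lambda|=\infty .
\]
\end{theorem}

\begin{remark}
We do not claim that $\nu$ has a density. Three cases are not treated by Theorem \ref{T2}: arithmetic $X$, a ladder index equal to $1/2$ without (\ref{loc}), and unbounded $\log\kappa_k$ (in particular, iid hoppings with unbounded $\log t_0$).
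\end{remark}

Informally, an eigenvalue $e^{-h}$ is produced by a slope of $S$ of height $h+O(1)$; see \cite{BF} for this correspondence. If the variance is finite, such slopes occur with intensity of order $1/h$. At each of its two ends the slope must be shielded by a further barrier of height $h$, and this costs $1/h$ twice. Together these factors give $h^{-3}$.

Part of the proof resembles an argument of Vatutin and Wachtel \cite{VW}, who computed the probability that a critical branching process in a stable random environment dies exactly at time $n$. They split off a terminal event whose probability is a regularly varying function of the macroscopic position of the walk. An integral limit theorem for the conditioned walk, tilted by this function, then yields a local statement, while functionals of the first steps keep the limit law found in \cite{AGKV}. Lemma \ref{Lends} adapts this last point, and Lemma \ref{Lgreen} involves a similar splitting and tilting. In \cite{VW} the terminal event is one large jump. Here it is a visit to a bounded window at height $h$, and the large jump becomes the obstruction responsible for Theorem \ref{T3}.

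Our method also gives a local theorem in time for Sinai's walk. Let $\kappa_k\equiv1$ and
\[
\chi:=\min\{n\ge1:R_n=1\}.
\]
Then $(\chi+1)/2$ is the total progeny of a critical branching process in random environment with geometric offspring. In the finite variance case its tail has order $1/\log n$ \cite{Af}. The local law of the height of such an excursion was found in \cite{VW}; we find the local law of its length. Let $\hU$ be the renewal function of the strict descending ladder heights of $S$.

\begin{theorem}\label{T4}
Let $\kappa_k\equiv1$ and let Conditions $A$ and $B$ hold. There is $\theta\in(0,\infty)$ such that, as $n\to\infty$ through odd values,
\[
\PP(\chi=n)\sim\frac{2\hat\gamma\,\PP(\chi>n)}{n\log n}\sim\frac{\theta}{n\log n\,\hU(\log n)} .
\]
\end{theorem}

In particular, $n\log^2n\,\PP(\chi=n)$ has a finite positive limit along odd $n$ for every centred non-arithmetic $X$ of finite variance.

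\section{Auxiliary results for random walks}

Condition $A$ is assumed from now on. The letters $c$, $C$, $C_t$ denote positive constants whose values may change. Under $\PP_x$ the walk $S$ starts at $x$. Put
\[
\tau:=\min\{n\ge0:S_n<0\},\qquad\sigma(h):=\min\{n\ge0:S_n>h\},
\]
and use the same symbols for $Y$. Let $H$ be the first strict ascending ladder height, let $U$ be its renewal measure (with the unit atom at zero), and set $U(x):=U[0,x]$. Hats refer to $-S$. Let $\zeta<1$ be the probability that the first weak ladder height vanishes; it is the same for $S$ and $-S$.

We recall some known facts. By \cite{Ro1}, $H$ is attracted to a one-sided stable law of index $\gamma$ if $\gamma<1$, and is relatively stable if $\gamma=1$. Hence the subadditive function $U$ varies regularly with index $\gamma$, and $|1-\EE e^{iH/h}|\sim1/(\Gamma(1+\gamma)U(h))$. The Wiener--Hopf factorization \cite[Ch.~XVIII]{Fe}
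\begin{equation}\label{WH}
1-\EE e^{isX}=(1-\zeta)\big(1-\EE e^{isH}\big)\big(1-\EE e^{-is\hat H}\big)
\end{equation}
and the truncation inequality for characteristic functions give
\begin{equation}\label{UU}
\Psi(h)U(h)\hU(h)\to\frac{1-\zeta}{\Gamma(1+\gamma)\Gamma(1+\hat\gamma)},\qquad\PP(|X|>h)\le\frac{C}{U(h)\hU(h)} .
\end{equation}
Splitting a path at its first minimum, we have for $x\ge0$
\begin{equation}\label{half}
\GG(x,dy):=\sum_{n\ge0}\PP_x(S_n\in dy,\tau>n)=\frac1{1-\zeta}\int_{[0,x]}\hU(dw)\,U(dy-x+w).
\end{equation}
In particular, $\GG(x,[y,y+b])\le C\hU(x)U(b)\le C(1+x)(1+b)$.

The function $\hU$ is harmonic for the walk killed at $\tau$; let $\PP_x^+$ be the corresponding Doob transform. For fixed $x\ge0$, the rescaled walk under $\PP^+_x$ converges weakly to the process $Y$ conditioned to stay positive and started at zero \cite{CC}. Its law $\PP^\uparrow$ is also the weak limit of the conditioned laws started at $\xi\downarrow0$ \cite{Ch}. Since $\PP_x(\sigma(h)<\tau)=\hU(x)\EE^+_x[1/\hU(S_{\sigma(h)})]$, we get
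\begin{equation}\label{exit}
\PP_x(\sigma(h)<\tau)\le\frac{\hU(x)}{\hU(h)},\qquad
\PP_x(\sigma(h)<\tau)\sim\frac{\Gamma(\alpha)}{\Gamma(\gamma)\Gamma(1+\hat\gamma)}\,\frac{\hU(x)}{\hU(h)} .
\end{equation}
The constant here is $\EE^\uparrow[Y_{\sigma(1)}^{-\hat\gamma}]=\lim_{\xi\downarrow0}\xi^{-\hat\gamma}\PP_\xi(\sigma(1)<\tau)$. It is evaluated by Rogozin's formula \cite{Ro2} for $Y$:
\[
\PP_\xi(\sigma(1)<\tau)=\frac{\Gamma(\alpha)}{\Gamma(\gamma)\Gamma(\hat\gamma)}\int_0^\xi s^{\hat\gamma-1}(1-s)^{\gamma-1}ds .
\]

\subsection{Crossing a long interval}

Put
\[
u(x):=\frac{U(x)}{1+x},\qquad g(h):=\frac{u(h)}{\hU(h)} .
\]
By monotonicity and subadditivity of $U$,
\begin{equation}\label{ureg}
u(y-s)\le(1+s)u(y)\quad(0\le s\le y),\qquad u(y+s)\le Cu(y)\quad(s,y\ge0).
\end{equation}
Call $\phi:[0,\infty)\to\mathbb R$ a \textit{test function} if it is Borel, bounded, compactly supported and almost everywhere continuous. Under Condition $B$ the strong renewal theorem holds for $H$: for every test function,
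\begin{equation}\label{SRT}
\frac1{u(y)}\int_{[0,y]}\phi(y-z)\,U(dz)\to\gamma\int_0^\infty\phi(z)\,dz\quad\text{as }y\to\infty .
\end{equation}
Indeed, $H$ is non-arithmetic by (\ref{WH}). For $\gamma=1$ we apply Blackwell's theorem or its extension to relatively stable laws \cite{Uc}. For $1/2<\gamma<1$ we apply Erickson's theorem \cite{Er}. For $\gamma\le1/2$ it suffices that $H$ satisfies (\ref{loc}); see \cite{CD}. This property is inherited from $X$, because $\PP(H\in dy)=(1-\zeta)^{-1}\int\hU(dw)\PP(X\in w+dy)$ for $y>0$.

Define
\[
G_h\phi(x):=\sum_{n\ge0}\EE_x\big[\phi(h-S_n);\ 0\le S_k\le h\text{ for all }k\le n\big].
\]

\begin{lemma}\label{Lgreen}
Let Condition $B$ hold. For $0\le x\le h/4$ and $1\le t\le h/4$,
\begin{equation}\label{Gup}
G_h1_{[0,t]}(x)\le Ct^3(1+x)^2g(h).
\end{equation}
There is $c_*\in(0,\infty)$ such that, for every $x\ge0$ and every test function $\phi$,
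\begin{equation}\label{Glim}
\lim_{h\to\infty}\frac{G_h\phi(x)}{g(h)}=c_*\hU(x)\int_0^\infty\phi(z)\hU(z)\,dz .
\end{equation}
\end{lemma}

\begin{proof}
\textit{The terminal event.} Let $K\phi(y):=\sum_n\EE[\phi(y-S_n);\sigma(y)>n]$. Splitting at the first maximum gives
\[
K\phi(y)=\frac1{1-\zeta}\int_{[0,y]}U(dz)\int\hU(dw)\,\phi(y-z+w).
\]
By (\ref{SRT}), $U[y-1,y]\le Cu(y)$ for all $y\ge0$. Using (\ref{ureg}) and (\ref{SRT}), we obtain
\begin{equation}\label{Kphi}
K1_{[0,t]}(y)\le Ct^3u(y),\qquad\frac{K\phi(y)}{u(y)}\to c_\phi:=\frac{\gamma}{1-\zeta}\int_0^\infty\phi(z)\hU(z)\,dz .
\end{equation}
For $0\le z\le h$ the Markov property yields
\[
G_h\phi(z)=K\phi(h-z)-\EE_z\big[K\phi(h-S_\tau);\tau<\sigma(h)\big].
\]
Let $z/h\to\xi\in[1/2,1)$. By the functional limit theorem, the position at which $S$ leaves $[0,h]$, divided by $h$, converges in law to the position at which $Y$ leaves $[0,1]$. The ratio $K\phi(h-S_\tau)/u(h)$ is bounded by (\ref{ureg}) and (\ref{Kphi}). Therefore
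\begin{equation}\label{psi}
\frac{G_h\phi(z)}{u(h)}\to c_\phi\psi(\xi),\qquad\psi(\xi):=(1-\xi)^{\gamma-1}-\EE_\xi\big[(1-Y_\tau)^{\gamma-1};\tau<\sigma(1)\big].
\end{equation}
Note that $\psi(\xi)\ge\PP_\xi(\sigma(1)<\tau)>0$.

\textit{The large jump.} Write $\sigma=\sigma(h/2)$. If $x\le h/4$ and $\phi$ vanishes outside $[0,h/4]$, then
\begin{equation}\label{split}
G_h\phi(x)=\EE_x\big[G_h\phi(S_\sigma);\ \sigma<\tau,\ S_\sigma\le h\big].
\end{equation}
For $0<\delta\le1/4$ put
\begin{align*}
J_\delta&:=\EE_x\big[u(h-S_\sigma);\ \sigma<\tau,\ (1-\delta)h<S_\sigma\le h\big]\\
&\le\int_{[0,h/2]}\GG(x,dy)\,\EE\big[u(h-y-X);\ 0\le h-y-X<\delta h\big].
\end{align*}
Only values $X>h/4$ contribute. By (\ref{half}) and (\ref{ureg}), $\GG(x,[y-1,y])\le C(1+x)^2u(y)$. If $\gamma>1/2$, we fix $X$, divide the range of $y$ into unit intervals and apply the Cauchy--Schwarz inequality:
\[
J_\delta\le C(1+x)^2\,\PP(X>h/4)\Big(\sum_{j\le h}u(j)^2\Big)^{1/2}\Big(\sum_{j\le\delta h+1}u(j)^2\Big)^{1/2}.
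\]
If (\ref{loc}) holds, we integrate over $X$ first:
\[
J_\delta\le C(1+x)\,U(h)\,\frac{\PP(X>h/4)}{h}\sum_{j\le\delta h+1}u(j).
\]
In both cases Karamata's theorem and (\ref{UU}) give
\begin{equation}\label{J}
J_{1/4}\le C(1+x)^2g(h),\qquad\lim_{\delta\downarrow0}\limsup_{h\to\infty}J_\delta/g(h)=0,
\end{equation}
where $x$ is fixed in the second relation. For $\phi=1_{[0,t]}$ we have $G_h\phi(z)\le Ct^3u(h-z)$. By (\ref{exit}), the event $\{S_\sigma\le3h/4\}$ contributes at most $Ct^3u(h)\hU(x)/\hU(h/2)$ to (\ref{split}). Together with (\ref{J}), this proves (\ref{Gup}).

\textit{The tilting.} The contribution of $\{S_\sigma\le(1-\delta)h\}$ to (\ref{split}), divided by $g(h)$, equals
\[
\hU(x)\,\EE^+_x\Big[\frac{G_h\phi(S_\sigma)}{u(h)}\,\frac{\hU(h)}{\hU(S_\sigma)};\ S_\sigma\le(1-\delta)h\Big].
\]
The integrand is bounded. By (\ref{psi}) and the invariance principle, for all but countably many $\delta$ this expression converges to
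\[
c_\phi\hU(x)\,\EE^\uparrow\big[\psi(Y_{\sigma(1/2)})Y_{\sigma(1/2)}^{-\hat\gamma};\ Y_{\sigma(1/2)}\le1-\delta\big].
\]
Letting $\delta\downarrow0$ and using (\ref{J}), we get (\ref{Glim}). The constant $c_*$ is finite by (\ref{Gup}). It is positive because $\psi>0$ and $\PP^\uparrow(Y_{\sigma(1/2)}<1)>0$.
\end{proof}

Next we look at the two ends of a crossing. For $t\ge1$ let
\[
A_n(t):=\{-t\le S_k\le h+t\text{ for }0\le k\le n,\ S_n\ge h-t\},
\]
\[
\Theta_l:=\sum_{k=l}^n\big(e^{-S_k}+e^{S_{n-k}-S_n}\big).
\]
For $n\ge2l$, let $\Xi_l$ be the vector formed by $S_n-h$ and the pairs $(X_k,\kappa_k)$ with $1\le k\le l$ or $n-l<k\le n$.

\begin{lemma}\label{Lends}
Let Condition $B$ hold, fix $t\ge1$, and let $h\to\infty$.

{\rm(a)} For every $l\ge1$ the measures $g(h)^{-1}\sum_{n\ge2l}\PP(\Xi_l\in\cdot\,,A_n(t))$ converge weakly to a finite nonzero measure, and $\sum_{n<2l}\PP(A_n(t))=o(g(h))$.

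{\rm(b)} The quantity $\limsup_hg(h)^{-1}\sum_n\EE[\Theta_l;A_n(t)]$ is finite for $l=0$ and tends to zero as $l\to\infty$.
\end{lemma}

\begin{proof}
(a) Put $y:=S_n-h$ and $S'_k:=S_n-S_{n-k}$. Let $f$ be continuous with compact support, and condition on the $2l$ pairs. For large $h$, on the support of $f$, the event $A_n(t)$ means that $|y|\le t$, that
\begin{equation}\label{constr}
t+\min_{k\le l}S_k\ge0,\qquad t-y+\min_{k\le l}S'_k\ge0,
\end{equation}
and that the middle part of the path goes from $S_l$ to $h+y-S'_l$ inside $[-t,h+t]$. By Lemma \ref{Lgreen} and dominated convergence, the integral of $f$ tends to
\[
c_*\int_{-t}^t\EE\big[f\,\hU(t+S_l)\,\hU(t-y+S'_l);\ (\ref{constr})\text{ holds}\big]\,dy,
\]
where the two groups of $l$ pairs are independent. Since $\hU$ is harmonic, this vague limit has total mass $c_*\hU(t)\int_0^{2t}\hU(z)dz$. By (\ref{Glim}), the same number is the limit of
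\[
g(h)^{-1}\sum_{n\ge0}\PP(A_n(t))=g(h)^{-1}G_{h+2t}1_{[0,2t]}(t).
\]
Thus no mass is lost, and both claims follow.

(b) Apply the Markov property at time $k$. Use (\ref{Gup}) if $t+S_k\le h/4$, and otherwise use the bound $G_{h+2t}1_{[0,2t]}\le C_t$, which follows from (\ref{Kphi}). This gives
\[
\sum_n\EE\Big[\sum_{k=l}^ne^{-S_k};A_n(t)\Big]\le C_tg(h)\sum_{k\ge l}\EE_t\big[e^{-S_k}(1+S_k)^2;\tau>k\big]+C_the^{-h/4}.
\]
The series converges by (\ref{half}). The other half of $\Theta_l$ is treated in the same way, because $S'$ is distributed as $S$ and satisfies $A_n(2t)$ whenever $S$ satisfies $A_n(t)$.
\end{proof}

\subsection{Expectations in front of a high barrier}

Consider an iid sequence of pairs distributed as $(X,\kappa)$. Let $S^*$ be the walk with increments $-X$ built from it, and let $\kappa^*$ be the second coordinate of the first pair. Suppose that $0=\Sigma_0\le\Sigma_1\le\dots$, where $\Sigma_l$ is a function of the first $l$ pairs, and that
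\begin{equation}\label{Sig}
\Sigma_l\ge ce^{-S^*_l},\qquad\Sigma_l-\Sigma_j\le C\sum_{k=j}^le^{-S^*_k}\qquad(0\le j<l).
\end{equation}
Suppose also that the positive random variables $Z=Z(h)$ satisfy, for all $l\ge1$,
\begin{equation}\label{Zb}
\frac1Z\le\frac1{\Sigma_l}+Ce^{-h}\sum_{k=0}^le^{S_k^*},\qquad Z\le\Sigma_l+Ce^{h-S_l^*}.
\end{equation}

\begin{lemma}\label{Louter}
We have $\PP(Z\le e^t)\le Ct/U(h)$ for $1\le t\le h/4$, and $\PP(Z\le C)\ge c/U(h)$ for large $h$. The measures $U(h)\PP((Z,\kappa^*)\in\cdot)$ converge vaguely on $[0,\infty)^2$ as $h\to\infty$.
\end{lemma}

\begin{proof}
Relations (\ref{half}) and (\ref{exit}) apply to $S^*$ with $U$ and $\hU$ interchanged. Let $\sigma^*(b)$ be the first time $S^*$ exceeds $b$, and let $\tau^*$ be the first time it falls below $-t'$. Here $t':=t+C$ is chosen so that $\Sigma_{\tau^*}\ge2e^t$.

If $Z\le e^t$ and $\tau^*<\sigma^*(b)$, then (\ref{Zb}) with $l=\tau^*$ gives $\tau^*\ge ce^{h-t-b}$. By (\ref{half}), $\EE\min(\tau^*,\sigma^*(b))\le Ch^2$ for $b\le h$. Hence
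\begin{equation}\label{slow}
\PP\big(Z\le e^t,\ \tau^*<\sigma^*(b)\big)\le Ch^2e^{t+b-h}.
\end{equation}
Taking $b=h/2$ and using (\ref{exit}), we get the upper bound.

For $b\ge h$, the Markov property and (\ref{exit}) give
\begin{equation}\label{far}
U(h)\,\EE\Big[\sum_{k=l}^{\sigma^*(b)}e^{-S^*_k};\sigma^*(b)<\tau^*\Big]\le\sum_{k\ge l}\EE\big[e^{-S^*_k}U(t'+S^*_k);\tau^*>k\big],
\end{equation}
and the series converges by (\ref{half}). Take $t=1$, $l=0$ and $b=h$. The event $\{\sigma^*(h)<\tau^*\}$ has probability at least $c/U(h)$. On it, $Z\le\Sigma_{\sigma^*(h)}+C$, and this bound has bounded conditional mean by (\ref{Sig}) and (\ref{far}). Markov's inequality proves the lower bound.

Finally, let $f(z,\kappa)$ be continuous with compact support contained in $\{z\le e^t\}$, and put $b_\pm:=(1\pm\eta)h$ with $0<\eta<1/2$. By (\ref{slow}) and (\ref{exit}), the complement of $B:=\{\sigma^*(b_+)<\tau^*\}$ contributes at most $C_t\eta+o(1)$ to $U(h)\EE|f(Z,\kappa^*)|$; to see this, distinguish whether $\tau^*<\sigma^*(b_-)$ or not. By (\ref{exit}), $U(h)\PP(B)$ converges. By (\ref{exit}) and Scheff\'e's lemma, the conditional law of the first $l$ pairs given $B$ converges in total variation to their law under the Doob transform.

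Applying (\ref{Zb}) at the times $l$ and $\sigma^*(b_+)$, we find that, given $B$,
\[
\Sigma_l-o(1)\le Z\le\Sigma_l+C\sum_{k=l}^{\sigma^*(b_+)}e^{-S^*_k}+o(1),
\]
where $o(1)$ tends to zero in probability. By (\ref{far}), the conditional mean of the sum is small for large $l$, uniformly in large $h$. Letting first $h\to\infty$, then $l\to\infty$, and then $\eta\downarrow0$, we conclude that $U(h)\EE f(Z,\kappa^*)$ converges.
\end{proof}

\section{Proof of Theorem \ref{T1}}

As in \cite{BF,KV}, we compare small eigenvalues with large oscillations of the potential. Following \cite{NP,De}, call $a$ an \textit{$h$-minimum} if there are $i<a<j$ such that $\min(S_i,S_j)>S_a+h$, $S_k>S_a$ for $i\le k<a$, and $S_k\ge S_a$ for $a<k\le j$.

The probability $d(h)$ that $0$ is an $h$-minimum is a product of two exit probabilities. Forbidding returns to the starting level multiplies the second asymptotic formula in (\ref{exit}), taken at $x=0$, by $1-\zeta$. Hence, by (\ref{UU}),
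\begin{equation}\label{dh}
d(h)\sim\frac{\Gamma(\alpha)^2}{\Gamma(\gamma)\Gamma(\hat\gamma)}\,\Psi(h).
\end{equation}
Recall that $N$ is the almost sure limit of the normalized eigenvalue counting functions of $\LL$ on long intervals. By the ergodic theorem, the $h$-minima have density $d(h)$.

Between two consecutive $h$-minima $a<a'$ there is a point $b$ with $S_b>\max(S_a,S_{a'})+h$. Cut $\mathbb Z$ at the edges $(b,b+1)$. Each piece contains exactly one $h$-minimum. If $f$ is constant on the pieces, then (\ref{mass}) gives
\[
\mathcal E(f)\le4e^{-h}\sum_ae^{-S_a}f(a)^2\le Ce^{-h}\sum_km_kf(k)^2 .
\]
The min-max principle yields $N(Ce^{-h})\ge d(h)$.

Now let $f$ vanish at all $h$-minima and at all multiples of $L:=\lceil h^3\rceil$. Fix $k$ and $i\in\{k-1,k\}$. Take the maximal interval around $i$ on which $S\le S_i+h$. The first point at which $S$ attains its minimum over this interval is an $h$-minimum. So $k$ is joined to a zero of $f$ by at most $L$ edges $(j,j+1)$, each with $S_j\le S_i+h$. By the Cauchy--Schwarz inequality,
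\[
e^{-S_i}f(k)^2\le Le^h\sum_{|j-k|\le L}e^{-S_j}\big(f(j+1)-f(j)\big)^2 .
\]
Summation gives $\sum_km_kf(k)^2\le CL^2e^h\mathcal E(f)$, and therefore $N(ch^{-6}e^{-h})\le d(h)+h^{-3}$.

Since $d$ varies regularly with index $-\alpha\ge-2$, the two bounds and (\ref{dh}) prove (\ref{T1.1}). If $\kappa_k\equiv1$, then $\nu$ is symmetric about $1$ and $\PP(R_{2n}=0)=\int(1-\lambda)^{2n}\nu(d\lambda)$. As $N$ varies slowly at zero, this integral is equivalent to $2N(1/n)$. \qed

\section{Proofs of the local theorems}

\subsection{A transform of the density of states}

Put $\eps:=e^{-h}$. Fix the environment, start the continuous-time walk at a site $i$, and observe it at an independent exponential time of rate $\eps$. Let $m_kw_k$ be the probability of finding it at $k$, and let $Q_j$ be the probability of finding it to the right of $j$. Summing the forward equations, we get
\begin{equation}\label{flux}
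w_j-w_{j+1}=\eps e^{S_j}Q_j\quad(j\ge i),\qquad w_{j+1}-w_j=\eps e^{S_j}(1-Q_j)\quad(j<i).
\end{equation}
In particular, $w$ decreases away from $i$. It tends to zero, because $\sum_km_kw_k=1$ and $\sum m_k$ diverges in both directions. We also consider the walk absorbed at a site $n+1>i$. For it (\ref{flux}) holds for $j\le n$, with $w_{n+1}:=0$.

Take $i=0$ and define
\begin{equation}\label{Dplus}
D_+(h):=\sum_{n\ge0}\EE\big[\eps m_0e^{S_n}Q_n^2\big].
\end{equation}
Let $D_\circ(h)$ be the same series with its $n$th term computed for the walk absorbed at $n+1$. Let $D_-(h)$ be the series (\ref{Dplus}) for the reflected environment $(q_{-k},p_{-k})$, in which $X$ is replaced by $-X$. By reversibility, $(\eps+\LL)^{-1}1_{\{0\}}=m_0w/\eps$. Hence (\ref{flux}) gives
\begin{equation}\label{D}
D(h):=\int\frac{\eps\lambda}{(\eps+\lambda)^2}\,\nu(d\lambda)=\eps^{-1}\EE\big[m_0\,\mathcal E(w)\big]=D_+(h)+D_-(h).
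\end{equation}

\begin{lemma}\label{Lmain}
Under Condition $B$ there are $\theta_+,\theta_\circ\in(0,\infty)$ such that, as $h\to\infty$,
\[
D_+(h)\sim\frac{\theta_+}{hU(h)\hU(h)},\qquad D_\circ(h)\sim\frac{\theta_\circ}{h\hU(h)} .
\]
\end{lemma}

\begin{proof}
Split $m_0$ according to (\ref{mass}), and shift the environment by one site in the term containing $e^{-S_{-1}}$. Each of the two series becomes
\[
\sum_{i=0}^1\sum_{n\ge i}\EE F_n,\qquad F_n:=\kappa_i^{-1}e^yQ_n^2,\qquad y:=S_n-h,
\]
where the walk starts at $i$. Fix $i$. Put $\vartheta(h):=g(h)/U(h)^2$ for the free walk and $\vartheta(h):=g(h)/U(h)$ for the absorbed one. It suffices to show that $\vartheta(h)^{-1}\sum_n\EE F_n$ has a finite positive limit.

\textit{Step 1: the outer parts.} Define
\[
Z:=\frac1{w_0}\sum_{k\le0}m_kw_k,\qquad Z':=\frac{w_n}{e^yQ_n}.
\]
For $k\le0$, the ratio $w_k/w_0$ is the Laplace transform at $\eps$ of the passage time from $k$ to $0$. So $Z$ depends only on the pairs with index at most $0$. For the absorbed walk, $Z'=1$. For the free walk, (\ref{flux}) gives
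\[
Z'=1+\frac{e^h}{e^{S_n}\sum_{k>n}m_kw_k/w_{n+1}}=\sum_{j\ge n}e^{S_j-S_n}\frac{Q_j}{Q_n}.
\]
By the first expression, $Z'$ depends only on the pairs with index greater than $n$, and its law does not depend on $n$. Thus $Z$, $Z'$ and the pairs $1,\dots,n$ are independent.

We check that Lemma \ref{Louter} applies. For $Z$ take $S^*_k:=S_{-k}$ and $\Sigma_l:=\sum_{-l<k\le0}m_k$; then $\kappa^*=\kappa_0$. By (\ref{flux}),
\[
w_k\ge w_0\Big(1-\eps Z\sum_{-l<j<0}e^{S_j}\Big)\quad(-l<k\le0),\qquad\sum_{k\le-l}m_kw_k\le w_0e^{h-S_{-l}} .
\]
These inequalities imply (\ref{Zb}). For $Z'$ in the free case take $S^*_k:=S_n-S_{n+k}$ and $\Sigma_l:=\sum_{k=0}^le^{-S^*_k}$, $l\ge1$. Now (\ref{Zb}) follows from
\[
Q_j\ge Q_n-w_n\sum_{n<k\le n+l}m_k\quad(n\le j\le n+l),
\]
\[
\sum_{j>n+l}\eps e^{S_j}Q_j=w_{n+l+1}\le\frac{Q_n}{m_{n+l+1}} .
\]
In both cases (\ref{Sig}) is evident.

\textit{Step 2: domination.} Put $Z_i:=w_i^{-1}\sum_{k\le i}m_kw_k$. Then $Z_0=Z$ and, by (\ref{flux}), $Z_1=m_1+Z/(1+\eps Z)$. So $Z_i\ge c$ and $Z_i\ge\frac12\min(Z,e^h)$. For $i\le k\le n$ we have
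\[
1\ge Z_iw_i,\qquad w_i\ge w_n=e^yZ'Q_n,\qquad w_i\ge e^{S_k-h}Q_n,\qquad1\ge m_kw_n\ge m_ke^yQ_n .
\]
Consequently $Q_n\le\min(1,e^{-y}/W)$, where
\[
W:=\max\Big(Z_iZ',\ Z_i\max_{i\le k\le n}e^{S_k-S_n},\ \max_{i\le k\le n}m_k\Big)\ge c .
\]
It follows that $F_n\le C\min(e^{-|y|},1/W)\le C(e^{-|y|}/W)^{1/2}$. Set
\[
\Delta_0:=\max\Big(|y|,\,-\min_{0\le k\le n}S_k,\,\max_{0\le k\le n}S_k-h\Big),\qquad\Delta:=\max(\Delta_0,\log Z,\log Z').
\]
Then $\{\Delta_0\le t\}=A_n(t)$. Both $\Delta_0$ and $\min(\Delta,h)$ are at most $|y|+\log W+C$, so
\begin{equation}\label{dom}
F_n\le Ce^{-\Delta_0/2},\qquad F_n\le Ce^{-\min(\Delta,h)/2}.
\end{equation}

By (\ref{half}), $\sum_n\PP(A_n(t))\le Ct(h+t)$. Taking the geometric mean of the bounds in (\ref{dom}), we get
\[
\sum_n\EE[F_n;\Delta>h/20]\le Ce^{-h/80}\sum_n\EE e^{-\Delta_0/4}\le Che^{-h/80}.
\]
For $1\le t\le h/10$, independence, (\ref{Gup}) and Lemma \ref{Louter} give $\sum_n\PP(\Delta\le t)\le Ct^7\vartheta(h)$. Combining this with (\ref{dom}), we obtain
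\begin{equation}\label{tail}
\lim_{t\to\infty}\limsup_{h\to\infty}\frac1{\vartheta(h)}\sum_n\EE[F_n;\Delta>t]=0 .
\end{equation}

\textit{Step 3: approximation.} Fix $t$, $l\ge1$ and $b$. Suppose that $\Delta\le t$, that $n\ge2l$, and that the first $l$ and the last $l$ of $X_1,\dots,X_n$ are bounded by $b$ in absolute value. In this step $o(1)$ is uniform over such configurations. Put
\[
M_l:=\sum_{k=1}^lm_k,\qquad M'_l:=\sum_{j=n-l}^{n-1}e^{S_j-S_n}.
\]
We have $w_k\le w_i\le C$ and $Z_1=Z+m_1+o(1)$. By (\ref{flux}), $w_k=w_i+o(1)$ for $i\le k\le l$. Therefore
\[
1-Q_n=Z_iw_i+\sum_{i<k\le n}m_kw_k=(Z+M_l)w_i+O(\Theta_l)+o(1).
\]
For $n-l\le j<n$ we have $0\le Q_j-Q_n\le C\sum_{n-l<k\le n}m_k=o(1)$. Therefore
\[
w_i=e^y\Big(Z'Q_n+\sum_{i\le j<n}e^{S_j-S_n}Q_j\Big)=e^y(Z'+M'_l)Q_n+O(e^t\Theta_l)+o(1).
\]
Eliminating $w_i$ and using $Z'\ge1$ and $|y|\le t$, we arrive at
\begin{equation}\label{appr}
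|F_n-\Phi_l|\le C_t\Theta_l+o(1),\qquad\Phi_l:=\frac{\kappa_i^{-1}e^y}{\big(1+e^y(Z+M_l)(Z'+M'_l)\big)^2}.
\end{equation}

\textit{Step 4: the limit.} On $\{\Delta\le t\}$, both $F_n$ and $\Phi_l$ are bounded by $Ce^t$, and $\Phi_l$ is a continuous function of $(Z,\kappa_0)$, $\Xi_l$ and $Z'$. By independence and Lemmas \ref{Lends}(a) and \ref{Louter}, the limit
\[
I(t,l):=\lim_{h\to\infty}\frac1{\vartheta(h)}\sum_{n\ge2l}\EE[\Phi_l;\Delta\le t]
\]
exists for all $t$ outside a countable set. By Lemma \ref{Lends}(a), the configurations excluded in Step 3 contribute arbitrarily little when $b$ is large. Hence (\ref{appr}) and Lemma \ref{Lends}(b) yield
\begin{equation}\label{close}
\lim_{l\to\infty}\limsup_{h\to\infty}\Big|\frac1{\vartheta(h)}\sum_n\EE[F_n;\Delta\le t]-I(t,l)\Big|=0 .
\end{equation}
Relations (\ref{tail}) and (\ref{close}) show that $\vartheta(h)^{-1}\sum_n\EE F_n$ has a finite limit.

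It remains to see that the limit is positive. Take $t$ so large that the lower bound of Lemma \ref{Louter} applies to $\{Z\le e^t\}$ and, in the free case, to $\{Z'\le e^t\}$. By (\ref{Glim}), Lemma \ref{Lends}(b) and Markov's inequality, $\sum_n\PP(A_n(t),\Theta_0\le C_t)\ge cg(h)$ for large $h$. Since $M_l+M'_l\le C\Theta_0$, we get $\inf_lI(t,l)>0$. Positivity now follows from (\ref{close}).
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{T2}]
By (\ref{D}) and Lemma \ref{Lmain}, applied to $X$ and to $-X$, the function $D$ varies regularly with index $-\alpha-1$. Since $N$ varies slowly at zero and $N(0)=0$,
\[
\int_h^\infty D(s)\,ds=\int\frac{\eps}{\eps+\lambda}\,\nu(d\lambda)\sim N(e^{-h}).
\]
Thus $D(h)\sim\alpha N(e^{-h})/h$.

Let $\nu^*$ be the image of $\nu$ under $\lambda\mapsto1/\lambda$. Then
\[
\int\frac{z\,\nu^*(dz)}{(x+z)^2}=\frac{D(\log x)}{x},
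\]
and $D(\log x)$ varies slowly. The Tauberian theorem for Stieltjes transforms \cite[Theorem 1.7.4]{BGT} gives $\int_0^xz\,\nu^*(dz)\sim xD(\log x)$ as $x\to\infty$. Hence the measures $\nu^*(x\,dz)/D(\log x)$ converge vaguely on $(0,\infty)$ to $dz/z$. In particular, $\nu^*[x/a,x)\sim D(\log x)\log a$. With $x=1/\lambda$ this is (\ref{T2.1}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Choose $\beta$ with $\alpha<\beta<\alpha+1-2\gamma$. Then $\beta<2$. Let the law of $X$ be the mixture, with equal weights, of the given stable law and the symmetric law having masses $c2^{-k\beta}$ at $\pm2^k$, $k\ge1$. The characteristic function of the latter is $1+O(|s|^\beta)$ near zero. So $X$ is non-arithmetic and satisfies Condition $A$ with the same $\alpha$ and $\rho$.

Take $h=2^k$ and consider the term $i=0$, $n=1$ in the proof of Lemma \ref{Lmain}. Step 1 of that proof does not use Condition $B$. On the event $\{X_1=h,\ Z\le C,\ Z'\le C\}$ we have $y=0$ and $m_1\le2$. By (\ref{flux}),
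\[
1-Q_1\le(Z+m_1)w_0\le(Z+2)(Z'Q_1+\eps),
\]
so $F_1\ge c$ for large $h$. Lemma \ref{Louter} now gives
\[
D(h)\ge\frac{ch^{-\beta}}{U(h)^2}=h^{-\beta-2\gamma+o(1)},\qquad h=2^k .
\]
Suppose that the upper limit in the theorem is finite. Splitting the integral in (\ref{D}) into dyadic windows and using Theorem \ref{T1}, we would get $D(h)\le C\Psi(h)/h=h^{-\alpha-1+o(1)}$. This is impossible, since $\beta+2\gamma<\alpha+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $T$ be the hitting time of $1$ by the continuous-time walk. For $k\le0$, let $\varphi(k)$ be the expectation of $e^{-\eps T}$ given the environment when the walk starts at $k$. Let $G$ be the resolvent at $\eps$ of the walk killed at $1$. Then $\varphi(k)=p_0G(k,0)$, and reversibility gives $G(0,k)=m_ke^{S_0}\varphi(k)$. By the Markov property and stationarity, for the walk started at zero,
\[
\eps\,\EE\big[Te^{-\eps T}\big]=\eps\,\EE\sum_{k\le0}G(0,k)\varphi(k)=\sum_{k\le0}\EE\big[\eps m_ke^{S_0}\varphi(k)^2\big]=D_\circ(h).
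\]
Since $\kappa_k\equiv1$, we have $\EE e^{-\eps T}=\EE(1+\eps)^{-\chi}$. Therefore
\[
\sum_nn\,\PP(\chi=n)(1+\eps)^{-n-1}=\eps^{-1}D_\circ(\log(1/\eps)).
\]
By Lemma \ref{Lmain} and Karamata's Tauberian theorem,
\begin{equation}\label{ces}
\sum_{k\le n}k\,\PP(\chi=k)\sim nD_\circ(\log n).
\end{equation}

Given the environment, the probability of $\{\chi=2k+1\}$ is $p_0$ times the entry $(0,0)$ of the $2k$th power of the killed transition matrix. That matrix is a self-adjoint contraction, so this probability is nonincreasing in $k$. Take the increments of (\ref{ces}) over $((1-\delta)n,n]$ and $(n,(1+\delta)n]$, and let $\delta\downarrow0$. For odd $n$ we obtain
\[
\PP(\chi=n)\sim\frac{2D_\circ(\log n)}{n}\sim\frac{2\theta_\circ}{n\log n\,\hU(\log n)} .
\]
The walk is recurrent, so $\chi<\infty$ almost surely. Summation over odd values then gives $\PP(\chi>n)\sim\theta_\circ/(\hat\gamma\hU(\log n))$. The theorem follows with $\theta=2\theta_\circ$.
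\end{proof}

\begin{thebibliography}{99}

\bibitem{Af} V.~I. Afanasyev, On the maximum of a critical branching process in a random environment. \textit{Discrete Math. Appl.} 9 (1999), 267--284.

\bibitem{AGKV} V.~I. Afanasyev, J. Geiger, G. Kersting, V.~A. Vatutin, Criticality for branching processes in random environment. \textit{Ann. Probab.} 33 (2005), 645--673.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie, J.~L. Teugels, \textit{Regular Variation}. Cambridge University Press, 1987.

\bibitem{BF} A. Bovier, A. Faggionato, Spectral analysis of Sinai's walk for small eigenvalues. \textit{Ann. Probab.} 36 (2008), 198--254.

\bibitem{CC} F. Caravenna, L. Chaumont, Invariance principles for random walks conditioned to stay positive. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} 44 (2008), 170--190.

\bibitem{CD} F. Caravenna, R. Doney, Local large deviations and the strong renewal theorem. \textit{Electron. J. Probab.} 24 (2019), no.~72.

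\bibitem{Ch} L. Chaumont, Conditionings and path decompositions for L\'evy processes. \textit{Stochastic Process. Appl.} 64 (1996), 39--54.

\bibitem{CGGH} O. Collin, G. Giacomin, R.~L. Greenblatt, Y. Hu, On the Lyapunov exponent for the random field Ising transfer matrix, in the critical case. Preprint, 2025.

\bibitem{DSS} J. De Moor, C. Sadel, H. Schulz-Baldes, Footprint of a topological phase transition on the density of states. \textit{Lett. Math. Phys.} 113 (2023).

\bibitem{De} A. Devulder, Annealed local limit theorem for Sinai's random walk in random environment. arXiv:2309.13020.

\bibitem{Dy} F.~J. Dyson, The dynamics of a disordered linear chain. \textit{Phys. Rev.} 92 (1953), 1331--1338.

\bibitem{ER} T.~P. Eggarter, R. Riedinger, Singular behavior of tight-binding chains with off-diagonal disorder. \textit{Phys. Rev. B} 18 (1978), 569--575.

\bibitem{Er} K.~B. Erickson, Strong renewal theorems with infinite mean. \textit{Trans. Amer. Math. Soc.} 151 (1970), 263--291.

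\bibitem{Fe} W. Feller, \textit{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley, 1971.

\bibitem{GG} G. Giacomin, R.~L. Greenblatt, Lyapunov exponent for products of random Ising transfer matrices: the balanced disorder case. \textit{ALEA} 19 (2022), 701--728.

\bibitem{KV} M. Kotowski, B. Vir\'ag, Dyson's spike for random Schroedinger operators and Novikov--Shubin invariants of groups. \textit{Comm. Math. Phys.} 352 (2017), 905--933.

\bibitem{KB} A. Krishna, R.~N. Bhatt, Beyond the universal Dyson singularity for 1-D chains with hopping disorder. \textit{Ann. Physics} 435 (2021).

\bibitem{NP} J. Neveu, J. Pitman, Renewal property of the extrema and tree property of the excursion of a one-dimensional Brownian motion. \textit{S\'eminaire de Probabilit\'es XXIII}, Springer, 1989, 239--247.

\bibitem{Ro1} B.~A. Rogozin, The distribution of the first ladder moment and height and fluctuation of a random walk. \textit{Theory Probab. Appl.} 16 (1971), 575--595.

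\bibitem{Ro2} B.~A. Rogozin, The distribution of the first hit for stable and asymptotically stable walks on an interval. \textit{Theory Probab. Appl.} 17 (1972), 332--338.

\bibitem{TC} G. Theodorou, M.~H. Cohen, Extended states in a one-dimensional system with off-diagonal disorder. \textit{Phys. Rev. B} 13 (1976), 4597--4601.

\bibitem{Uc} K. Uchiyama, A renewal theorem for relatively stable variables. \textit{Bull. London Math. Soc.} 52 (2020), 1174--1190.

\bibitem{VW} V.~A. Vatutin, V. Wachtel, Sudden extinction of a critical branching process in a random environment. \textit{Theory Probab. Appl.} 54 (2010), 466--484.

\end{thebibliography}

\end{document}
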